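\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\def\TT{{\cal T}}
\def\ep{\varepsilon}
\def\cov{\operatorname{cov}}

\begin{document}

\title{The Cobra Walk on Finite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the cobra walk each occupied vertex sends particles to two randomly chosen neighbors, and particles that land on the same vertex coalesce. Mitzenmacher, Rajaraman, and Roche conjectured that for every fixed $k$ the time to cover the complete $k$-ary tree is proportional to its height $h$. We show that this is true for $k\le 10$ and false for $k\ge 12$, where the cover time is $\exp(\Theta(\sqrt h))$. For every $k$, including the value $k=11$ that we cannot decide, the cover time is linear if and only if the process survives locally on the infinite $(k+1)$-regular tree. We also show that the cover time is proportional to the diameter on all graphs whose balls grow at a rate less than 2.
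\end{abstract}

\section{Introduction}

The coalescing-branching random walk, or cobra walk, was introduced by Dutta, Pandurangan, Rajaraman, and Roche \cite{DPRR} as a way to spread information with few messages per vertex. Time is discrete. At each step every occupied vertex picks two neighbors, independently and uniformly at random, and the vertices that were picked form the new occupied set. They showed that a tree with $n$ vertices is covered in time $O(n\log n)$. Cooper, Radzik, and Rivera \cite{CRR19} proved the bound $O(m+\Delta^2\log n)$ for graphs with $m$ edges and maximum degree $\Delta$. Berenbrink, Giakkoupis, and Kling \cite{BGK} obtained $O(\phi^{-1}\log n)$ for regular graphs with conductance $\phi$.

Mitzenmacher, Rajaraman, and Roche \cite{MRR} proved that on grids of fixed dimension the cover time is proportional to the diameter, and they asked for more graphs with this property. At the end of their Section 3 they observed that binary and ternary trees have it, and conjectured that $k$-ary trees have it for every fixed $k$. For $k\ge4$ the best upper bound we know of is the $O(n)$ that follows from \cite{CRR19}, which is exponential in the diameter. Here we disprove the conjecture and find the growth of the cover time for all $k\neq 11$.

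Our approach comes from Huo and Durrett \cite{HD}, who studied a continuous time relative of the cobra walk as the dual of their zealot voter model on infinite trees. We use two of their ideas. The first is that the neutral part of the voter dynamics cancels across edges, leaving a positive drift at the frontier. The second, which they adapted from Liggett \cite{L99}, is to prove local survival by comparing the probability of reaching distance $n$ with $k^{-n/2}$. They did not consider cover times, and their process is different from ours, so all of the estimates we need are proved below.

The process can be built on a graphical representation.

\begin{itemize}
\item For each vertex $x$ and each $t\ge0$ choose two independent uniform neighbors of $x$, called the {\it picks} of $x$ at time $t$.
\item If $y$ is one of the picks, draw an arrow from $(x,t)$ to $(y,t+1)$.
\end{itemize}

\noindent
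The cobra walk $\zeta^B_t$ is the set of $y$ for which a path of arrows leads from $B\times\{0\}$ to $(y,t)$. It is additive: $\zeta_t^{B\cup B'}=\zeta_t^B\cup\zeta_t^{B'}$. Following only first picks gives a simple random walk inside it. Reading the arrows backwards gives the dual process $\xi^A_t$, in which each vertex samples two neighbors and belongs to $\xi_{t+1}$ if at least one of them is in $\xi_t$. The two are related by
\begin{equation}\label{dual}
P(\zeta^B_t\cap A\neq\emptyset)=P(B\cap\xi^A_t\neq\emptyset).
\end{equation}
Let $T(x,z)$ be the first time the cobra walk started at $x$ visits $z$. If $\hat\xi_t$ is the dual started from $\{z\}$, with $z$ put back after every step, then the same reasoning gives the identity of \cite{CRR16},
\begin{equation}\label{dual2}
P(T(x,z)>t)=P(x\notin\hat\xi_t).
\end{equation}

On a finite connected simple graph $G$ with diameter $D\ge1$, let $\tau_{cov}$ be the first time at which every vertex has been visited, and let $\cov(G)=\max_xE_x\tau_{cov}$. We begin with a large class of graphs on which the answer is the expected one.

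\begin{theorem}\label{growth}
Suppose that for all $r$, every ball of radius $r$ in $G$ has at most $Kb^r$ vertices, where $1\le b<2$. Then $D\le\cov(G)\le CD$, where $C$ depends only on $K$ and $b$.
\end{theorem}

\noindent
This extends the grid theorem of \cite{MRR} to all finite connected subgraphs of a lattice of fixed dimension, and to all families with uniformly subexponential growth.

\subsection{Results for Regular Trees}

Let $k\ge2$, let $d=k+1$, and let $\TT$ be the infinite $d$-regular tree. The probability that a vertex picks a given neighbor is
$$
p=1-(k/d)^2=(2k+1)/d^2 .
$$
We say that the cobra walk {\it survives locally} if it has positive probability of returning to its starting point infinitely often. Let $K_t(x,y)=P(y\in\zeta_t^x)$, and let $\|K_t\|$ be the norm of this matrix on $\ell^2(\TT)$. From now on, constants $c,C\in(0,\infty)$ in statements about trees depend only on $k$.

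\begin{theorem}\label{die}
If $k\ge12$ then $\|K_t\|\le C\gamma^t$ for some $\gamma<1$. In particular the cobra walk does not survive locally on $\TT$.
\end{theorem}

\noindent
For $k\ge13$ this follows from a comparison with a branching random walk. When $k=12$ that walk survives locally, and we have to take coalescence into account.

\begin{theorem}\label{survive}
If $k\le10$ then the cobra walk survives locally on $\TT$.
\end{theorem}

\subsection{Results for Finite Trees}

Let $\TT_h$ be the complete $k$-ary tree in which the leaves have height 0 and the root has height $h$. Its diameter is $2h$. The next result says exactly when the conjecture holds.

\begin{theorem}\label{crit}
If the cobra walk survives locally on $\TT$ then $\cov(\TT_h)\le Ch$. If it does not then $\cov(\TT_h)\ge ch^2/\log h$ for large $h$.
\end{theorem}

\noindent
In the range of Theorem \ref{die} the cover time is much larger than this, wherever the process starts.

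\begin{theorem}\label{lower}
If $k\ge12$ then $\max_xP_x(\tau_{cov}\le e^{c\sqrt h})\to0$ as $h\to\infty$.
\end{theorem}

\begin{theorem}\label{upper}
For every $k\ge2$ we have $\cov(\TT_h)\le e^{C\sqrt h}$.
\end{theorem}

\noindent
Putting the last five results together,
$$
\cov(\TT_h)=\begin{cases}\Theta(h)&\text{if } 2\le k\le10,\\ \exp(\Theta(\sqrt h))&\text{if } k\ge12.\end{cases}
$$
We have not been able to decide whether there is local survival when $k=11$. The case $k=12$ also shows that Theorem \ref{growth} is false without a restriction on $b$.

To see where $\sqrt h$ comes from, suppose that a subtree of height $j$ needs time $t$ to fill up. A full subtree sends out at most one particle per step, so in time $t$ it seeds only the subtrees within distance of order $\log t$. These need another $t$ steps to fill. Thus the time doubles whenever the height increases by about $\log t$. We learned this mechanism from the frog model, where Hermon \cite{Her} and Hoffman, Johnson, and Junge \cite{HJJ} showed that at low density the cover time of a tree of height $h$ is $\exp(\Theta(\sqrt h))$. Their arguments concern particles that never die and branch only at unvisited sites, so they do not apply here directly.

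\section{Proof of Theorem \ref{growth}}

The lower bound is trivial. The upper bound takes three steps.

\begin{itemize}
\item We show that a weighted size of the dual has a positive drift coming from its frontier.
\item We use this to bound the expected time for the cobra walk to hit a neighbor.
\item We follow a tagged particle to pass from neighbors to the whole graph.
\end{itemize}

\subsection{Step 1: Drift at the frontier}

Suppose that all degrees are at most $\Delta$, and let $1/2<\theta<1$. Give the edges weights $0<w(e)\le1$ so that $w(e)\ge\theta w(e')$ whenever $e$ and $e'$ share a vertex. Let
$$
w(u)=\sum_{e\ni u}w(e),\qquad W(A)=\sum_{u\in A}w(u).
$$
The {\bf frontier} $F(A)$ is the set of vertices that have a neighbor in $A$ and a neighbor outside $A$. With constant weights $W$ is the potential used in \cite{CRR19}. Slowly varying weights were used for the Moran process in \cite{GLR}.

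\begin{lemma}\label{drift}
There is a $\kappa=\kappa(\theta,\Delta)\in(0,1)$ so that for all $A$
$$
E\exp\left(-\kappa[W(\xi_1^A)-W(A)]\right)\le\exp\left(-\kappa^2W(F(A))\right).
$$
Hence by Jensen's inequality $EW(\xi_1^A)-W(A)\ge\kappa W(F(A))$.
\end{lemma}

\begin{proof}
Let $f_u$ be the fraction of the edges at $u$ that lead into $A$, and let $\tilde f_u$ be the fraction of $w(u)$ that they carry. Counting each edge from its other end, $W(A)=\sum_uw(u)\tilde f_u$. If $u\notin F(A)$ then $1\{u\in\xi_1^A\}=\tilde f_u$, so
$$
W(\xi_1^A)-W(A)=\sum_{u\in F(A)}w(u)\left(1\{u\in\xi_1^A\}-\tilde f_u\right),
$$
and the terms are independent. We have $P(u\in\xi_1^A)=f_u+f_u(1-f_u)$, while
$$
\tilde f_u\le\frac{f_u}{f_u+\theta(1-f_u)}\le f_u+\frac{1-\theta}{\theta}f_u(1-f_u).
$$
On the frontier $f_u(1-f_u)\ge1/(2\Delta)$, so $P(u\in\xi_1^A)-\tilde f_u\ge\eta$, where $\eta=(2-1/\theta)/(2\Delta)$. By Hoeffding's lemma and $w(u)\le\Delta$, the factor of $u$ in the expectation is at most $\exp(-\kappa w(u)[\eta-\kappa\Delta/8])$. Take $\kappa=\eta/(1+\Delta/8)$.
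\end{proof}

\subsection{Step 2: Hitting a neighbor}

Under the assumption of Theorem \ref{growth} we can take $\Delta=Kb$. Pick $\theta\in(1/2,1/b)$, let $x$ and $z$ be neighbors, and let $w(e)=\theta^r$, where $r$ is the distance from $z$ to the nearer end of $e$. Then $W(A)\le\bar W=2\Delta K/(1-\theta b)$ for all $A$. Putting $z$ back can only increase $W$, so Lemma \ref{drift} implies
$$
\kappa\sum_{t\ge0}EW(F(\hat\xi_t))\le\bar W.
$$
If $x\notin\hat\xi_{t+1}$ then $x$ has a neighbor outside $\hat\xi_t$. It also has the neighbor $z\in\hat\xi_t$, so $x\in F(\hat\xi_t)$. Since $w(x)\ge1$, it follows from \eqref{dual2} that
\begin{equation}\label{nbr}
ET(x,z)=\sum_{t\ge0}P(x\notin\hat\xi_t)\le1+\bar W/\kappa.
\end{equation}

\subsection{Step 3: A tagged particle}

Since $G$ has at most $Kb^D$ vertices, the theorem follows from \eqref{nbr} and the next lemma.

\begin{lemma}\label{tag}
If $G$ has $n$ vertices and $ET(x,y)\le B$ for all neighbors $x,y$, then $\cov(G)\le C_B(D+\log n)$, where $C_B$ depends only on $B$.
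\end{lemma}

\begin{proof}
Choose $S$ so that $\sum_{s=1}^S1/(4s)>B$. For each pair of neighbors there is then an $s=s(x,y)\in[1,S]$ with $P(T(x,y)>s)\le1/(4s)$.

Fix a target $z$. When the tagged particle is at $x\ne z$, choose a neighbor $y$ closer to $z$, and watch the descendants of the tagged particle until they hit $y$ or $s(x,y)$ steps have passed. In the first case tag the particle at $y$. In the second case tag any descendant. In one round the distance to $z$ changes by at most $S$, and the conditional mean of the change is at most $-3/4+1/4$. By Azuma's inequality, the probability that $z$ has not been reached after $m\ge4D$ rounds is at most $\exp(-m/(128S^2))$. Each round takes at most $S$ steps, so a union bound over $z$ completes the proof.
\end{proof}

\section{Results for Regular Trees}

Orient $\TT$ toward one of its ends, so that each vertex has a parent and $k$ children. Here and on $\TT_h$, $S(x)$ is the subtree consisting of $x$ and its descendants. The process is {\it confined to} $S(x)$ if particles that step to the parent of $x$ are removed when they arrive. Processes confined to disjoint subtrees are independent.

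\subsection{Extinction}

\begin{proof}[Proof of Theorem \ref{die}]
We use a weight function of the kind introduced by Pemantle \cite{Pem}. Fix a vertex $x$, put $\varphi(x)=1$, and let $\varphi$ be multiplied by $\sqrt k$ each time we go from a vertex to its parent. Then $\sum_{u\sim y}\varphi(u)=2\sqrt k\,\varphi(y)$. Write $\xi_t=\xi_t^x$ and
$$
m_t=E\sum_{y\in\xi_t}\varphi(y).
$$
The entries of $K_t$ depend only on distance, so $K_t$ is symmetric, and \eqref{dual} gives $K_t\varphi=m_t\varphi$. By the Schur test $\|K_t\|\le m_t$.

Let $n_t(u)$ be the number of neighbors of $u$ in $\xi_t$. Given $\xi_t$, vertices belong to $\xi_{t+1}$ independently with probabilities $\psi(n_t(u))$, where
$$
\psi(n)=1-(1-n/d)^2=np-n(n-1)/d^2.
$$
Letting $\lambda=2\sqrt k\,p$, we have
\begin{equation}\label{mt}
m_{t+1}=\lambda m_t-\frac1{d^2}\sum_u\varphi(u)E\left[n_t(u)(n_t(u)-1)\right].
\end{equation}
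If $k=13$ then $\lambda=54\sqrt{13}/196<1$, and if $k\ge14$ then $\lambda\le4\sqrt k/(k+1)<1$. This proves the result for $k\ge13$.

For $k=12$ we need a lower bound on the sum in \eqref{mt}. Let $t\ge2$. If $u\in\xi_{t-1}$ then $\psi(n_{t-1}(y))\ge p$ for all $y\sim u$. Summing over ordered pairs of distinct neighbors $y,y'$ of $u$,
\begin{align*}
E\left[n_t(u)(n_t(u)-1)\mid\xi_{t-1}\right]&=\sum_{y\ne y'}\psi(n_{t-1}(y))\,\psi(n_{t-1}(y'))\\
&\ge dkp^2+2kp\sum_{y\sim u}\left[\psi(n_{t-1}(y))-p\right].
\end{align*}
Now condition on $\xi_{t-2}$ and suppose $y\in\xi_{t-2}$. The neighbors of $y$ are in $\xi_{t-1}$ independently, each with probability at least $p$. So for $u\sim y$ the nonnegative variable $1\{u\in\xi_{t-1}\}[\psi(n_{t-1}(y))-p]$ has conditional mean at least $p\delta$, where for a Binomial$(k,p)$ variable $X$
$$
\delta=E\psi(1+X)-p=\frac{k^2-E(k-X)^2}{d^2}=\frac{kp\,[k(2-p)-(1-p)]}{d^2}.
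$$
Multiplying by $\varphi(u)$, summing, and using $p\sum_{u\sim y}\varphi(u)=\lambda\varphi(y)$, we get
\begin{equation}\label{mrec}
m_{t+1}\le\lambda m_t-c_1m_{t-1}-c_2m_{t-2},\qquad c_1=\frac{kp^2}{d},\quad c_2=\frac{2kp\delta\lambda}{d^2}.
\end{equation}
When $k=12$ we have $p=25/169$ and $\delta=0.22449\ldots$, which give
$$
\lambda=100\sqrt3/169<1.02489,\qquad c_1>0.02019,\qquad c_2>0.00483.
$$
Thus $1+c_1+c_2>\lambda$.

Let $\rho=\limsup m_{t+1}/m_t$, which is at most $\lambda$. If $\rho\ge1$ then dividing \eqref{mrec} by $m_t$ gives $\rho+c_1/\rho+c_2/\rho^2\le\lambda$. The left side is increasing on $[1,\infty)$ and exceeds $\lambda$ at 1, so this is impossible. Hence $\rho<1$, and $m_t$ decays exponentially. Finally $\sum_tK_t(x,x)<\infty$ rules out local survival.
\end{proof}

\subsection{Local Survival}

Let $u_n$ be the probability that the cobra walk ever visits a given vertex at distance $n$ from its starting point. The main implication in the next lemma is a version of the argument in Proposition 4.57 of \cite{L99} and in \cite{HD}.

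\begin{lemma}\label{equiv}
The following are equivalent: (i) the cobra walk survives locally; (ii) $u_1=1$; (iii) $u_n>k^{-n/2}$ for some $n\ge1$.
\end{lemma}

\begin{proof}
Assume (i), and let $\Omega_\infty$ be the event that some vertex is visited infinitely often. The occupied set is never empty, so by additivity the conditional probability of $\Omega_\infty$ given the first $t$ steps is at least $P(\Omega_\infty)>0$. L\'evy's 0-1 law implies $P(\Omega_\infty)=1$. By the conditional Borel--Cantelli lemma every vertex is then visited, which gives (ii). It is trivial that (ii) implies (iii).

Assume (iii). Choose $s$ so that the probability $v$ of visiting a given vertex at distance $n$ within $s$ steps satisfies $k^nv^2>1$. Let $v_N$ be the probability that the process started at $x$ and confined to $S(x)$ visits a given vertex $N$ generations below $x$. If $N=s+mn$ then $v_N\ge p^sv^m$. Indeed we can go straight down for $s$ steps and then make $m$ advances of $n$ generations, each taking at most $s$ steps, and such a path cannot leave $S(x)$. Since $u_N\ge v_N$, we can fix $m$ so large that $k^Nv_Nu_N>1$. We can then fix $r\in(0,1)$ with
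\begin{equation}\label{rfix}
u_N\left(k^Nv_Nr-k^{2N}r^2\right)\ge r.
\end{equation}

Let $r_i$ be the probability that the confined process is at $x$ at some time $\ge i$. We will show by induction that $r_i\ge r$ for all $i$, which implies (i). Clearly $r_0=1$. Suppose $r_i\ge r$.

For each $y$ that is $N$ generations below $x$, take the picks in $S(y)$ from an independent copy of the graphical representation, whose clock starts at the first visit to $y$. Whether $y$ is visited does not depend on this copy. Using an extra coin if needed, choose an event $E_y$ for this copy that has probability exactly $r$, and on which the process started at $y$ and confined to $S(y)$ is at $y$ after $i$ or more steps. By the Bonferroni inequality, the probability that $E_y$ occurs for some visited $y$ is at least $k^Nv_Nr-k^{2N}r^2$.

In that case generation $N$ is occupied at some time $\ge i+1$. From the first such time the process returns to $x$ with probability at least $u_N$. So \eqref{rfix} gives $r_{i+1}\ge r$.
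\end{proof}

To verify (iii) we have to make use of repeated visits to a vertex. Write $a=u_1$, and let $x$ have parent $o$. Start from a finite set $A$ with $x\in A\subset S(x)$, and remove each particle that arrives at $x$ at a positive time. Let $N$ be the number of times at which this happens, and let $E_0$ be the event that $x$ does not pick $o$ at time 0. Let $Q_i=P(E_0,N\ge i)$ for $i=1,2$, computed with $A=\{x\}$. Then
$$
Q_1=\frac{ka+k(k-1)(2a-a^2)}{d^2}.
$$
We also define
$$
Q_0=\frac{(k-1)(1-a)+(k-1)(k-2)(1-a)^2}{d^2}.
$$
Finally, start one particle at a child $y$ of $x$ and confine it to $S(y)$. Let $H$ be the set of times at which particles arrive at $x$, and let $a_2=P(|H|\ge2)$. Note that $P(H\ne\emptyset)=a$.

\begin{lemma}\label{two}
The number $v=p/(1-Q_1-Q_0Q_2)$ is positive, and
$$
a\ge v,\qquad u_2\ge v(a+Q_0a_2).
$$
\end{lemma}

\begin{proof}
Let $V(A)$ be the probability that $\zeta^A$ visits $o$, and let $\pi(A)$ be the probability that $\zeta^{A\setminus\{x\}}$ visits $x$. Suppose we know that
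\begin{equation}\label{lin}
V(A)\ge v'+g'\pi(A)\quad\text{for all }A,
\end{equation}
with $v',g'\ge0$. Apply this at the first positive time at which $x$ is visited. The value of $\pi$ at that time is the conditional probability that $N\ge2$, so
$$
V(A)\ge p+v'P(E_0,N\ge1)+g'P(E_0,N\ge2).
$$
By additivity $P(E_0,N\ge2)\ge Q_2$.

To bound the other probability, order the children of $x$. Let $\pi_y$ be the probability that the particles in $A\cap S(y)$ send a descendant to $x$, and let $c_y=\pi_y\prod_{y'<y}(1-\pi_{y'})$. Then $\sum_yc_y=\pi(A)$. On $E_0$, let $J$ be the set of children picked by $x$ at time 0. Since different subtrees are independent,
\begin{align*}
P(N\ge1\mid J)&\ge1-(1-a)^{|J|}\prod_{y\notin J}(1-\pi_y)\\
&\ge1-(1-a)^{|J|}+(1-a)^{|J|}\sum_{y\notin J}c_y.
\end{align*}
For each child $y$ we have $E[(1-a)^{|J|};E_0,\,y\notin J]=Q_0$. It follows that $P(E_0,N\ge1)\ge Q_1+Q_0\pi(A)$.

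We have shown that if \eqref{lin} holds for $(v',g')$ then it holds for the pair $(p+Q_1v'+Q_2g',\,Q_0v')$. Iterating from $(0,0)$ produces an increasing bounded sequence, whose limit must be $(v,Q_0v)$. Taking $A=\{x\}$ gives $a\ge v$. Starting from a child of $x$ and using \eqref{lin} at the first visit to $x$ gives the bound on $u_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{survive}]
Suppose that there is no local survival. By Lemma \ref{equiv}, $a\le k^{-1/2}$ and $u_2\le1/k$. Lemma \ref{two} says that $p-a+aQ_1+aQ_0Q_2\le0$. Multiplying by $d^2$ and dividing by $1-a$, this becomes
\begin{equation}\label{poly}
\left[2k+1-k^2a+k(k-1)a^2\right]+(k-1)\,a\,[k-1-(k-2)a]\,Q_2\le0.
\end{equation}
The first bracket is decreasing on $[0,k^{-1/2}]$, and at the right endpoint it equals $k(3-\sqrt k)$. The second term is positive. This is a contradiction if $k\le9$.

Now let $k=10$, so that $p=21/121$, $a<0.3163$, and $Q_1<0.43$. We need a lower bound on $Q_2$. Let $\sigma=\min H$. Given $\sigma=t$, the vertex $y$ picks $x$ at time $t-1$, and with probability $20/21$ its other pick is a child of $y$. That particle later reaches $x$ with probability $u_2\ge a^2$. So if $\beta=20a^2/21$ then
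$$
a_2\ge a\beta,\qquad P(H=\{t\})\le(1-\beta)P(\sigma=t).
$$
We have $P(\sigma=1)=p$. If $\sigma=t>1$ then $y$ must avoid $x$ at time 0, be revisited, and pick $x$ at time $t-1$, so $P(\sigma=t)\le pQ_1$. Hence
$$
\sum_tP(\sigma=t)^2\le p^2+0.43\,p(a-p).
$$
If $H'$ is an independent copy of $H$ then
$$
P(|H\cup H'|\ge2)=2a_2(1-a)+a^2-\sum_tP(H=\{t\})^2.
$$
Since $121Q_2=10a_2+90P(|H\cup H'|\ge2)$, we conclude that $Q_2\ge q(a)$, where
$$
121\,q(a)=10a\beta+90\left[2a\beta(1-a)+a^2-(1-\beta)^2\left(p^2+0.43\,p(a-p)\right)\right].
$$
Here $q(0.312)=0.07963\ldots$, and differentiating term by term shows that $0<q'<1$ on $[0.28,0.3163]$.

The first bracket in \eqref{poly} is positive for $a\le0.28$, so $a>0.28$. By \eqref{poly},
$$
g(a)\equiv21-100a+90a^2+a(81-72a)q(a)\le0.
$$
On $[0.28,0.312]$ we have $g'\le-43.8+3.3+18.3<0$, and
$$
g(0.312)>-1.4391+1.4542>0.
$$
Therefore $0.312<a<0.3163$. In this range
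$$
Q_0\ge0.329,\qquad Q_1\ge0.4175,\qquad Q_2\ge0.0796,\qquad\beta\ge0.0927,
$$
so $v\ge0.3119$. Lemma \ref{two} now gives
$$
u_2\ge0.3119\cdot0.312\cdot(1+0.329\cdot0.0927)>0.1002,
$$
which contradicts $u_2\le1/10$.
\end{proof}

\section{Results for Finite Trees}

For $j<h$, let $\sigma_j$ be the time for the cobra walk started at a vertex of height $j$ to hit the parent of that vertex. Its distribution does not depend on $h$. All hitting times on $\TT_h$ have finite mean, since the cobra walk contains a simple random walk.

\subsection{Linear Cover Time}

\begin{lemma}\label{tight}
Let $\ep=1/(2k^2)$ and let $S\ge1$ be an integer. If $P(\sigma_j>S)\le\ep$ for all $j<h$, then $ET(x,y)\le CS$ for all neighbors $x,y$ in $\TT_h$.
\end{lemma}

\begin{proof}
Let $s_j=E\sigma_j$, so $s_0=1$. The minimum of two independent copies of $\sigma_{j-1}$ has mean
$$
\sum_{t\ge0}P(\sigma_{j-1}>t)^2\le S+\ep s_{j-1}.
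$$
A vertex $x$ of height $1\le j<h$ picks its parent with probability $p$, two different children with probability $k(k-1)/d^2$, and one child twice with probability $k/d^2$. In the last two cases we wait for the first return to $x$ and start again. This gives
$$
s_j\le1+\frac{k(k-1)}{d^2}(S+\ep s_{j-1})+\frac k{d^2}s_{j-1}+(1-p)s_j.
$$
Since $pd^2=2k+1$, it follows that $s_j\le CS+s_{j-1}/2$. Hence $\bar s=\max_js_j\le CS$.

Let $e$ be the largest value of $ET(x,y)$ with $y$ a child of $x$, and take a pair that attains it. At the first step $y$ is picked with probability at least $p$. If it is not, and another child is picked, the process returns to $x$ in mean time at most $\bar s$. Both picks are the parent with probability at most $1/d^2$, and then it returns in mean time at most $e$. So $e\le1+\bar s+e/d^2+(1-p)e$. Since $p>1/d^2$, we get $e\le CS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
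Suppose there is local survival. By Lemma \ref{equiv}, we can choose $S$ so that on $\TT$ a given neighbor is hit within $S$ steps with probability at least $1-\ep$. If $j\ge S$ then no pick of a leaf is used in the first $S$ steps, so $P(\sigma_j>S)\le\ep$. Increasing $S$ takes care of the finitely many smaller $j$. Lemmas \ref{tight} and \ref{tag} now give $\cov(\TT_h)\le Ch$.

Suppose there is no local survival, so that $u_m\le k^{-m/2}$ for all $m$. Start at a leaf, let $x_j$ be its ancestor of height $j$, and let $\tau_j$ be the time $x_j$ is first visited. Take $m=\lceil2\log_k(2h)\rceil$ and $h/2\le j\le h-m$. A path that first reaches $x_{j+m}$ by time $\tau_j+h/2$ is at $x_j$ at one of at most $h$ times in $[\tau_j,\tau_j+h/2]$. From there on it uses no pick of a leaf or of the root. Therefore
$$
P(\tau_{j+m}-\tau_j\le h/2)\le hu_m\le1/2.
$$
Adding up the increments, $E\tau_h\ge ch^2/\log h$ for large $h$.
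\end{proof}

\subsection{Proof of Theorem \ref{lower}}

For $\ell\ge1$ let $V_\ell$ be the set of vertices of height $\ge\ell$, other than the root. Let $\|\cdot\|_\ell$ be the $\ell^2$ operator norm of the $V_\ell\times V_\ell$ block of a matrix. Define
$$
G_t(x,y)=\sum_{s=0}^tP(\text{a path that avoids the root leads from $(x,0)$ to $(y,s)$}).
$$
Let $\Gamma_s(x,y)$ be the probability that a path inside $V_1$ leads from $(x,0)$ to $(y,s)$. Every vertex of $V_1$ has degree $d$, so after embedding $\TT_h$ in $\TT$ we have $\Gamma_s\le K_s$ entry by entry. By Theorem \ref{die} there is a constant $B$ such that
\begin{equation}\label{free}
\Big\|\sum_{s\ge m}\Gamma_s\Big\|_1\le B\gamma^m\quad\text{for all }m\ge0.
\end{equation}

\begin{lemma}\label{double}
If $t,\ell,m\ge1$ and $\ell+m<h$ then
$$
\|G_{2t}\|_\ell\le3t\,\|G_t\|_\ell^2,\qquad\|G_{2t}\|_{\ell+m}\le B+B^2\gamma^{2m}\|G_{2t}\|_\ell.
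$$
\end{lemma}

\begin{proof}
Consider a path from $x\in V_\ell$ to $z\in V_\ell$ that avoids the root and has length in $(t,2t]$. Let $s_1$ be the last time $\le t$, and $s_2$ the first time $\ge t$, at which it is in $V_\ell$. Since we are on a tree, the path is at the same vertex $y$ at these two times. The pieces before $s_1$ and after $s_2$ have length at most $t$, and they use picks from disjoint time intervals. There are at most $t+1$ choices for $s_2$. Adding the paths of length $\le t$, and using $G_t(z,z)\ge1$, we get
$$
G_{2t}(x,z)\le(t+2)\sum_{y\in V_\ell}G_t(x,y)G_t(y,z).
$$
This proves the first inequality.

For the second, let $x,z\in V_{\ell+m}$. The paths that stay in $V_1$ contribute at most $B$ to the norm. Any other path visits height $\ell$, and we cut it at its first and last visits to that height. The two outer pieces stay in $V_1$ and have length at least $m$, while the middle piece is counted by $G_{2t}$. The three pieces use disjoint time intervals, so the result follows from \eqref{free}.
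\end{proof}

Let $\ell_i=M(i+1)^2$, where $M$ is an integer so large that $12B^3\,2^i\gamma^{2M(2i+3)}\le1$ for all $i\ge0$. By \eqref{free}, $\|G_1\|_{\ell_0}\le B$. Lemma \ref{double} and induction now give
$$
\|G_{2^i}\|_{\ell_i}\le2B\quad\text{whenever }\ell_i<h.
$$
Take the largest $i$ with $\ell_i\le h/2$, and put $t=2^i$ and $\ell=\ell_i$. For large $h$ we have $e^{c\sqrt h}\le t\le2^{\sqrt h}$.

Start the process at any vertex $x$. A path from $x$ to a vertex of height $\ell$ ends with a piece that avoids the root and begins at one of at most $d$ fixed vertices of $V_\ell$. These are the children of the root, together with $x$ if $x\in V_\ell$, or with the ancestor of $x$ of height $\ell$ if $x$ is lower. There are $t+1$ possible starting times for this piece. By the Cauchy--Schwarz inequality, the expected number of vertices of height $\ell$ visited by time $t$ is at most $d(t+1)\cdot2B\,k^{(h-\ell)/2}$. There are $k^{h-\ell}$ such vertices, so
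$$
P_x(\tau_{cov}\le t)\le2Bd(t+1)k^{-h/4}\to0.
$$
This proves Theorem \ref{lower}. \qed

\subsection{Proof of Theorem \ref{upper}}

Let $x$ have height $j<h$ and parent $o$. Start one particle at $x$, confine the process to $S(x)$, and let $f_j(t)$ be the probability that a particle arrives at $o$ at time $t$. This can happen only for odd $t$. The {\it depth} of a vertex of $S(x)$ is its distance from $x$.

We first show that $f_j$ is not too small for a very long time. We then carry this estimate up the tree, doubling the time at each stage. We will use twice the following fact: if each of $n$ events has probability at least $r$, then with probability at least $r/2$ at least $rn/2$ of them occur.

\subsubsection{Small subtrees}

\begin{lemma}\label{base}
If $j$ is large and $t$ is odd with $2j+1\le t\le\exp(ck^j)$, then $f_j(t)\ge p^{2j+1}k^{-j-1}/2$.
\end{lemma}

\begin{proof}
The dual of the confined process is the dual on $S(x)\cup\{o\}$ with $o$ deleted after every step. Start it from the vertices of even depth, so that it always lies in one parity class. Let $\theta=3/4$, and give weight $\theta^i$ to an edge whose lower end has height $i$. Then $W(A)$ is the total weight of the edges that touch $A$. Deleting $o$ lowers $W$ by at most $\theta^j$, so by Lemma \ref{drift}
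\begin{equation}\label{leak}
E\left[e^{-\kappa W(\xi_{t+1})}\mid\xi_t=A\right]\le e^{-\kappa W(A)}\exp\left(\kappa\theta^j-\kappa^2W(F(A))\right).
\end{equation}
Fix $m$ with $\theta^m\le\kappa$. If $F(A)$ contains a vertex of height $\le j-m$ then the last factor in \eqref{leak} is at most 1.

Suppose that it does not. Let $y$ have height $j-m$, and consider the edges whose lower end is in $S(y)$. At each vertex of $S(y)$ either all of the edges touch $A$ or none do, so the same is true of this whole group of edges. Each group has the same weight $M\ge k^{j-m}$. The edges in no group have total weight at most $k^m$, which is at most $M/3$ for large $j$. Thus either $W(A)\le M/3$ or $W(A)\ge M$.

It follows that as long as $W>M/3$, the conditional mean of $e^{-\kappa W}$ increases by at most $e^{1-\kappa M}$ in each step. Initially $W\ge M$, so
$$
P(W(\xi_s)\le M/3\text{ for some }s\le t)\le(1+et)e^{-2\kappa M/3}.
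$$
For large $j$, the dual is therefore alive at time $t_*=\lfloor e^{\kappa M/2}\rfloor$ with probability at least $1/2$. By duality and additivity, there is a $y\in S(x)$ from which the confined cobra walk survives for $t_*$ steps with probability at least $k^{-j-1}/2$.

Now let $t$ be odd with $2j+1\le t\le t_*$. The process goes straight from $x$ to $y$ with probability at least $p^j$. If it is then alive at time $t-j-1$, it has a particle whose depth is at most $j$ and has the same parity as $j$. This particle reaches $x$ in exactly $j$ steps inside $S(x)$, and then steps to $o$, with probability at least $p^{j+1}$.
\end{proof}

\subsubsection{Moving up the tree}

Let $\Psi(g)=p[1-(1-g)^k]$. This function is increasing, and $\Psi'(0)=kp>1$. Fix $\mu\in(1,kp)$ and $g_*\in(0,1)$ so that $\Psi(g)\ge\mu g$ on $[0,g_*]$.

\begin{lemma}\label{step}
There is an $r_*>0$, depending only on $k$, with the following property. Suppose that $T\ge0$, $R\ge2$, $j+R<h$, and
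\begin{equation}\label{cond}
\mu^{R-1}r\ge4,\qquad L\ge40R,\qquad k^R\exp\left(-p^{2R}rL/(80R)\right)\le1/2.
\end{equation}
If $f_j(t)\ge r$ for all odd $t\in[T,T+L]$, then $f_{j+R}(t)\ge r_*$ for all odd $t\in[2T+L/2,\,2T+3L/2]$.
\end{lemma}

\begin{proof}
Fix such a $t$. Let $x$ have height $j+R$, and let $x_1,x_2$ be two of its children. Let $Y_i$ be the set of vertices of depth $R$ in $S(x_i)$, and let $I=[t/2,\,t/2+L/8]$. We follow the process through four stages.

\medskip\noindent
{\it Going down.} With probability $p$, $x$ picks $x_1$ at time 0. The descendants that go straight down from $x_1$ form a Galton--Watson process with bounded offspring and mean $kp>1$. By the second moment method, with probability at least some $c_0>0$ they occupy $(kp)^{R-1}/2$ or more vertices of $Y_1$ at time $R$. By \eqref{cond} this number is at least $2/r$.

\medskip\noindent
{\it Finding a source.} Confine each of these particles to its own subtree. The interval $I-R$ lies in $[T,T+L]$ and contains at least $L/20$ odd integers. So each subtree independently has probability at least $r/2$ of sending a particle to its parent at $rL/40$ or more times in $I$. With probability at least $1/2$ one of them does. Select one such subtree, and from its times select at least $rL/(80R)$ that are $2R$ or more apart.

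\medskip\noindent
{\it Seeding.} Let $y\in Y_2$. From each selected time, the shortest path to $y$ is present with probability at least $p^{2R}$. These events are independent, and involve only picks of vertices of depth less than $R$ at times after the first stage. By \eqref{cond}, with probability at least $1/2$ every $y\in Y_2$ is reached in this way, at a time $s_y\in[t/2,\,t/2+L/8+2R]$.

\medskip\noindent
{\it Coming back.} So far we have used no picks in the subtrees $S(y)$ with $y\in Y_2$. Since $t/2\ge L/4\ge L/8+3R$, we have also used no picks of vertices of depth less than $R$ at times $\ge t-R$. Condition on the first three stages. The number $t-R-s_y$ is odd and lies in $[T,T+L]$. So the vertices $y\in Y_2$ independently send particles that arrive at their parents at time $t-R$, each with probability at least $r$.

Follow these particles straight up. Put $g_0=r$ and $g_{i+1}=\Psi(g_i)$. By induction, the vertices of depth $R-i$ in $S(x_2)$ independently send particles that arrive at their parents at time $t-R+i$, each with probability at least $g_i$. We have $g_{R-1}\ge\min\{\mu^{R-1}r,g_*\}=g_*$. Thus $x$ is occupied at time $t-1$ with probability at least $g_*$, and it then picks $o$ with probability $p$.

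\medskip
Multiplying the probabilities, we can take $r_*=c_0p^2g_*/4$.
\end{proof}

\subsubsection{Completing the proof}

Let $h$ be large, let $j_0=\lceil\sqrt h\rceil$, and let $r=p^{2j_0+1}k^{-j_0-1}/2$. Then $e^{-C\sqrt h}\le r\le r_*$. Choose first $R_1=\lceil C_1\sqrt h\rceil$ with $C_1\ge1$, and then $L=e^{C_2\sqrt h}$, so that \eqref{cond} holds for all $R\in[R_1,2R_1]$.

By Lemma \ref{base}, $f_{j_0}\ge r$ at all odd times in $[2j_0+1,\,2j_0+1+L]$. If $j_0+R_1\le j<h$ then $j-j_0$ is a sum of at most $\sqrt h$ integers from $[R_1,2R_1]$. Each use of Lemma \ref{step} doubles $T+L/2$, so there is a $T_j\le2^{\sqrt h}L$ with
\begin{equation}\label{allj}
f_j(t)\ge r_*\quad\text{for all odd }t\in[T_j,T_j+L].
\end{equation}

We now check the hypothesis of Lemma \ref{tight} with $S\le e^{C\sqrt h}$. Fix $m\ge1$ so that $(1-r_*/2)^{2^m}\le\ep/3$. Start at a vertex $x$ of height $j$ with parent $o$, and follow first picks. In each block of $m$ steps, as long as it is far from the leaves, this particle has a fixed positive chance to start a full binary tree of descendants going straight down. So there is a constant $R_0$ such that if $j>R_0$, the following has probability at least $1-\ep/3$: by time $R_0$ either $o$ has been visited, or at some time $2^m$ vertices of $S(x)$ of the same depth have been occupied.

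Suppose $j\ge j_0+R_1+R_0$, and that the second alternative occurs. By \eqref{allj} and the choice of $m$, with probability at least $1-\ep/3$ one of the $2^m$ subtrees sends $r_*L/8$ or more particles to its parent in the next $2^{\sqrt h+1}L$ steps. Each of these particles climbs straight to $o$ with probability at least $p^{R_0}$, and climbs that start $R_0$ or more steps apart are independent. For large $h$ the probability that they all fail is less than $\ep/3$. Thus
$$
P\left(\sigma_j>2R_0+2^{\sqrt h+1}L\right)\le\ep.
$$

If $j<j_0+R_1+R_0$ then the simple random walk inside the cobra walk reaches $o$ in mean time $2|S(x)|-1\le e^{C\sqrt h}$, and we can use Markov's inequality.

Lemma \ref{tight} now shows that $ET(x,y)\le e^{C\sqrt h}$ for neighbors. Summing along a path and increasing $C$, the same bound holds for all pairs of vertices. So in each interval of length $\lceil2e^{C\sqrt h}\rceil$, a given vertex is visited with conditional probability at least $1/2$. A union bound over the fewer than $k^{h+1}$ vertices gives $\cov(\TT_h)\le Che^{C\sqrt h}$, which proves Theorem \ref{upper}. \qed

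\begin{thebibliography}{99}

\bibitem{BGK} Berenbrink, P., Giakkoupis, G., and Kling, P. (2018) Tight bounds for coalescing-branching random walks on regular graphs. {\it Proceedings of SODA 2018}.

\bibitem{CRR16} Cooper, C., Radzik, T., and Rivera, N. (2016) The coalescing-branching random walk on expanders and the dual epidemic process. arXiv:1602.05768.

\bibitem{CRR19} Cooper, C., Radzik, T., and Rivera, N. (2019) New cover time bounds for the coalescing-branching random walk on graphs. {\it ACM Trans. Parallel Comput.}, doi:10.1145/3364206.

\bibitem{DPRR} Dutta, C., Pandurangan, G., Rajaraman, R., and Roche, S. (2015) Coalescing-branching random walks on graphs. {\it ACM Trans. Parallel Comput.}, doi:10.1145/2817830.

\bibitem{GLR} Goldberg, L.A., Lapinskas, J., and Richerby, D. (2018) Phase transitions of the Moran process and algorithmic consequences. arXiv:1804.02293.

\bibitem{Her} Hermon, J. (2018) Frogs on trees? {\it Electron. J. Probab.} 23.

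\bibitem{HJJ} Hoffman, C., Johnson, T., and Junge, M. (2019) Cover time for the frog model on trees. {\it Forum Math. Sigma} 7.

\bibitem{HD} Huo, R., and Durrett, R. (2018) The zealot voter model. arXiv preprint, April 2018.

\bibitem{L99} Liggett, T.M. (1999) {\it Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer.

\bibitem{MRR} Mitzenmacher, M., Rajaraman, R., and Roche, S. (2016) Better bounds for coalescing-branching random walks. arXiv:1603.06109.

\bibitem{Pem} Pemantle, R. (1992) The contact process on trees. {\it Ann. Probab.} 20, 2089--2116.

\end{thebibliography}

\end{document}
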